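# Peregrine comb beyond integrability: number, positions and heights of the compression points

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that the Peregrine comb survives when the periodically modulated nonlinear Schrödinger equation is not integrable, and that it then obeys different laws. For fast, even modulations of the dispersion and the nonlinearity, the compression points lie where 28 times the accumulated dispersion equals 27 times the accumulated nonlinearity. Their heights are given by an area formula. In a fiber with constant Kerr coefficient and a short, weak sinusoidal dispersion map, the comb appears at exactly 1/28 of the modulation amplitude needed in the integrable model, so the dispersion need not change sign. It has asymptotically 28 times as many teeth. A lower bound on the number of teeth holds for every map strength. For strong maps the heights follow an explicit envelope that reaches 25 times the background intensity, instead of 9.

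## I. Introduction

Rogue waves were first reported at sea and are now studied in many dispersive media, notably optical fibers [1]. Their prototype is the Peregrine soliton (PS) of the focusing nonlinear Schrödinger equation (NLSE) [2,3]. It rises from a continuous wave (CW), reaches nine times the background intensity at one compression point, and fades away.

Tiofack, Coulibaly, Taki, De Bièvre and Dujardin [4] found that a periodic modulation can turn this point into a comb. They took the group velocity dispersion (GVD) to be $-1+d\cos kz$, with a proportional nonlinear coefficient, which keeps the equation integrable. The compression points then solve $kz=d\sin kz$. There are several only if $d>1$, their number is $2d/\pi+O(1)$, and all have intensity 9. Such a comb requires a Kerr coefficient that changes sign. For the physical case of a constant Kerr coefficient, Ref. [4] gave numerical evidence that a comb persists when the GVD changes sign.

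Combs were later constructed in other integrable models [5,6], and the managed PS was simulated in [7]. Breathing at constant nonlinearity was reported in [8], using simulations and a similarity transformation. The compatibility condition of that transformation is then $DD''=D'^2$, which no nonconstant periodic GVD $D$ satisfies. Rigorous averaging theorems [9–11] concern decaying fields and do not locate intensity peaks. We know of no proof that a nonintegrable comb exists, nor of any law for its teeth.

Our goal is to provide both. We ask which of the three integrable laws, for the threshold, the number and the height of the teeth, remain true in a fiber. We will see that the comb persists but that all three laws change.

The paper is organized as follows. Section II gives two exact identities and an error estimate. In Section III we find the positions and heights of the teeth for general fast modulations. In Section IV we count them uniformly in the modulation amplitude. Section V treats maps of arbitrary and of large strength, and Section VI concludes.

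## II. Nonintegrable model: the chirp of the Peregrine soliton

We consider the NLSE with smooth coefficients,

$$
iq_z-\tfrac12D(z)q_{tt}+R(z)|q|^2q=0,\tag{1}
$$

with the background amplitude scaled to 1. Set

$$
Z(z)=-\int_0^zD,\qquad Y(z)=\int_0^zR,\qquad \mathcal Lq=\tfrac i2q_{tt},\qquad \mathcal N(q)=i|q|^2q,
$$

so that $q_z=Z'\mathcal Lq+Y'\mathcal N(q)$. For $Z=Y=z$, the PS is

$$
Q(z,t)=e^{iz}\left[\frac{4(1+2iz)}{1+4z^2+4t^2}-1\right],\qquad P(t):=Q(0,t)=\frac4{1+4t^2}-1 .
$$

The comb of [4] is the solution $Q(Z(z),t)$, available when $Z=Y$.

Writing $q=|q|e^{i\phi}$, Eq. (1) gives

$$
\partial_z|q|^2=-Z'\,\partial_t(|q|^2\phi_t).\tag{2}
$$

As for dispersion-managed solitons [12], we call $z$ a *chirp-free point* if $\phi_{tt}$ vanishes at a time where $|q(z,\cdot)|$ is largest. We call it a *compression point*, or *tooth*, if in addition the peak intensity $\max_t|q|^2$ has a local maximum at $z$. For the integrable comb both notions give the zeros of $Z$, as in [4].

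All our solutions are even in $t$. At $t=0$ we define

$$
\begin{aligned}
I&=|q|^2, & G&=-\operatorname{Im}(\bar qq_{tt})=-I\phi_{tt},\\
U&=\tfrac12\left[\operatorname{Re}(\bar qq_{tttt})-|q_{tt}|^2\right], & V&=-|q|^2(|q|^2)_{tt}.
\end{aligned}
$$

Differentiating in $z$, and using $q_t(z,0)=0$, we obtain the exact identities

$$
I'=Z'G,\qquad G'=-Z'U+Y'V.\tag{3}
$$

For $|z|\le L$, the function $|Q(z,\cdot)|^2$ has a unique, nondegenerate maximum at $t=0$. The same is true of any even field sufficiently $C^2$-close to $Q(z)$. For such fields $I$ is the peak intensity, and the chirp-free points are the zeros of $G$. For $Q$ itself,

$$
G=G_0(z):=-\frac{64z}{(1+4z^2)^2}.\tag{4}
$$

Since $P=3-16t^2+64t^4+\cdots$, we have

$$
U(P)=\tfrac12(3\cdot1536-32^2)=1792=64\cdot28,\qquad V(P)=9\cdot192=1728=64\cdot27.\tag{5}
$$

At the peak, the chirps produced by dispersion and by the Kerr effect thus cancel to one part in 28. This makes the PS very sensitive to a modulation of only one of them.

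To control errors, write $f(t)=f_\infty+\int\hat f(\omega)e^{i\omega t}d\omega$ and set

$$
\|f\|_m=|f_\infty|+\int(1+|\omega|)^m|\hat f|\,d\omega .
$$

This norm is submultiplicative, is invariant under conjugation, and bounds the first $m$ derivatives of $f$ uniformly. The group $T_\zeta=e^{\zeta\mathcal L}$ preserves it, and $\|T_\zeta f-f\|_m\le|\zeta|\,\|f\|_{m+2}$. The transform of a Lorentzian is an exponential, so $Q$ is smooth in $z$ in all these norms.

By contraction, Eq. (1) has a unique local solution, which continues while its norm stays bounded. Smoothness is preserved because $\|\mathcal N(f)\|_m\le C_m\|f\|_0^2\|f\|_m$.

Now let $\tilde q$ be an approximate solution on an interval of length $\ell$, with $\tilde q(z_0)=q(z_0)$ and $\|\tilde q\|_m\le K$. Put

$$
\rho=\tilde q_z-Z'\mathcal L\tilde q-Y'\mathcal N(\tilde q),\qquad 
\varepsilon=\sup_z\Big\|\int_{z_0}^zT_{Z(z)-Z(y)}\rho(y)\,dy\Big\|_m ,
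$$

and $\lambda=3(K+1)^2\sup|R|$. If $\varepsilon e^{\lambda\ell}<1$, then $q$ exists on the whole interval and

$$
\|q-\tilde q\|_m\le\varepsilon e^{\lambda\ell}.\tag{6}
$$

Indeed, while $\|q-\tilde q\|_m\le1$, subtracting the two Duhamel formulas gives $\|q-\tilde q\|_m\le\varepsilon+\lambda\big|\int_{z_0}^z\|q-\tilde q\|_m\big|$, and Gronwall's inequality applies. The constant $\lambda$ does not depend on $D$.

From now on $L>0$ is arbitrary but fixed, and constants may depend on it.

## III. Multiple compression points: the nonintegrable Peregrine comb

Let $D=-a(kz)$ and $R=b(kz)$, where $a$ and $b$ are fixed smooth, even, $2\pi$-periodic functions of mean 1. No relation between them is assumed. Define

$$
\alpha(x)=\int_0^xa,\qquad\beta(x)=\int_0^xb,\qquad F=28\alpha-27\beta .
$$

Since $F(x)-x$ is bounded, the zeros of $F$ lie in a bounded set. We assume that they are simple and denote them by $x_j$.

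We launch the PS, $q(z_{\rm in})=Q(z_{\rm in})$, at any $z_{\rm in}\in[-L,L]$ that is a multiple of the period $2\pi/k$. For large $|z_{\rm in}|$ this input is as close to the CW as we wish.

**(A)** *For large $k$, the solution exists on $[-L,L]$ and has exactly one chirp-free point there for each zero of $F$, and no others. Their positions and heights are*

$$
z_j=\frac{x_j}k+O(k^{-2}),\qquad 
I(z_j)=I(0)+\frac{864}{k^2}\int_0^{x_j}(\beta\,d\alpha-\alpha\,d\beta)+O(k^{-3}).\tag{7}
$$

*The point $z_j$ is a tooth if $a(x_j)F'(x_j)>0$, and a local minimum of $I$ if $a(x_j)F'(x_j)<0$. Moreover $I(0)=9+O(k^{-2})$, with $I(0)=9$ if $z_{\rm in}=0$.*

To prove this, we use a two-scale expansion, as in guiding-center theory [13]. With $x=kz$, let $\tilde q=Q+k^{-1}w_1+k^{-2}w_2$, where

$$
\begin{aligned}
w_1(z,x)&=(\alpha(x)-x)\,\mathcal LQ+(\beta(x)-x)\,\mathcal N(Q),\\
w_2(z,x)&=\int_0^x\left[a\,\mathcal Lw_1+b\,\mathcal N'(Q)w_1-\partial_zw_1\right]dx'.
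\end{aligned}
$$

Here $\mathcal N'$ is the real-linear derivative of $\mathcal N$. These choices cancel the terms of order $1$ and $k^{-1}$ in the residual.

The function $w_1$ is odd and periodic in $x$, and so is the integrand defining $w_2$. Hence $w_2$ is periodic, and both correctors vanish for $x\in2\pi\mathbb Z$. It follows that $\|\rho\|_4=O(k^{-2})$ and $\tilde q(z_{\rm in})=q(z_{\rm in})$. By (6),

$$
\|q(z)-Q(z)\|_4=O(k^{-1})\ \text{ on }[-L,L],\qquad\|q(0)-P\|_4=O(k^{-2}).
$$

In particular $G=G_0+O(k^{-1})$. By (4), all zeros of $G$ lie in a window $|z|\le M/k$, with $M$ independent of $k$. We enlarge $M$ so that all $|x_j|<M$.

In this window $\|q-P\|_4=O(k^{-1})$. Equations (3) and (5) then give $G'=-64F'(kz)+O(k^{-1})$. Since $G(0)=O(k^{-2})$,

$$
kG(x/k)=-64F(x)+O(k^{-1})\quad\text{in }C^1[-M,M].
$$

The zeros of $F$ are simple, so they correspond one to one to those of $G$, with the stated error. At these points $I''=Z'G'$, which gives the criterion for a tooth.

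Finally, integrating $I'=Z'G$ shows that $k^2[I(z_j)-I(0)]$ equals, up to $O(k^{-1})$,

$$
-64\int_0^{x_j}F\,d\alpha=\left[-896\alpha^2+864\alpha\beta\right]_{x=x_j}+864\int_0^{x_j}(\beta\,d\alpha-\alpha\,d\beta).
$$

The bracket equals $-32\alpha F$ and vanishes at $x_j$. This proves (A).

To leading order, the teeth therefore lie where $28Z=27Y$. Each differs in height from $I(0)$ by 1728 times the signed area swept by the vector $(Y,Z)$. When $Z=Y$, the condition reduces to $Z=0$ and the area vanishes, which recovers the laws of [4].

For $a=1-d\cos x$ and $b=1-d'\cos x$, the amplitude $d$ of the integrable theory is replaced by $28d-27d'$. In particular, for a constant Kerr coefficient and $z_{\rm in}=0$, Eq. (7) becomes

$$
x_j=28d\sin x_j,\qquad I(z_j)=9+\frac{216}{7k^2}\,x_j\Big(2\tan\frac{x_j}2-x_j\Big)+O(k^{-3}).\tag{8}
$$

For $d>1/28$ the first positive zero lies in $(0,\pi)$. There $28d\cos x_j<1$ and $2\tan(x_j/2)>x_j$, so it is a tooth of height strictly greater than 9.

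## IV. Further properties of the comb: thresholds and number of teeth

In the rest of the paper we take the fiber

$$
D=-1+d\cos kz,\qquad R=1,\qquad q(0)=P,\tag{9}
$$

with $d,k>0$. Then $Z=z-\mu\sin kz$, where $\mu=d/k$ measures the strength of the map. All constants are now independent of $d$ and $k$.

A first consequence of (3) and (5) needs no small parameter:

$$
I''(0)=-64(1-d)(1-28d).\tag{10}
$$

Thus, for every $k$ and every $1/28<d<1$, the Peregrine peak becomes a local minimum along the fiber, and the intensity exceeds 9 on both sides of it.

Let $n_0(\kappa)$ be the number of real solutions of $x=\kappa\sin x$. It equals 1 for $\kappa\le1$, and $4\ell+3$ for $\kappa_\ell<\kappa<\kappa_{\ell+1}$. Here $\kappa_0=1$ and $\kappa_\ell=(1+\xi_\ell^2)^{1/2}$, where $\xi_\ell$ solves $\tan\xi=\xi$ in $(2\pi\ell,2\pi\ell+\pi/2)$. Thus $\kappa_1\simeq7.79$ and $\kappa_2\simeq14.10$. The integrable comb has $n_0(d)$ teeth.

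The next statement allows $d$ to grow with $k$.

**(B)** *If $\delta=(1+d)/k$ is small enough, the number $n$ of chirp-free points in $[-L,L]$ satisfies*

$$
n_0\big(28d(1-C\delta)\big)\le n\le n_0\big(28d(1+C\delta)\big).\tag{11}
$$

*One has $n>1$ if and only if $d>1/28$. The number of teeth is $56d/\pi+O(1+d\delta)$.*

We first reduce the problem to a perturbation of $x=\kappa\sin x$, with $\kappa=28d$. Put $s=-\mu\sin kz$ and $\tilde q=T_sQ$. The residual is $T_s\mathcal N(Q)-\mathcal N(T_sQ)=O(\mu)$. Applying (6) between $0$ and $z$ gives

$$
\|q-T_sQ\|_8\le C\mu|z|.
$$

Hence $G=G_0+O(\delta)$, and the zeros of $G$ lie in a window $|z|\le M\delta$. We may take $M\ge60$. In this window $q=P+Z\mathcal LP+z\mathcal N(P)+O(\delta^2)$, so that

$$
G=-1792Z+1728z+O(\delta^2).
$$

If $\kappa\le1/2$, Eq. (3) gives $G'=-64(1-\kappa\cos kz)+O(\delta)<0$ in the window, so $n=1$.

For $\kappa>1/2$, define $\Phi$ and $e$ on $|x|\le M(1+d)$ by

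$$
\Phi(x)=-\frac{kG(x/k)}{64\kappa}=\frac x\kappa-\sin x+e(x).
$$

The expansion of $G$ gives $e=O(\delta)$. With $a=1-d\cos x$, Eq. (3) gives

$$
e'=\frac{a(U-1792)-(V-1728)}{64\kappa}.
$$

Since $q_x=k^{-1}[a\mathcal Lq+\mathcal N(q)]$, the three quantities $q-P$, $q_x$ and $q_{xx}$ are $O(\delta)$ in $\|\cdot\|_4$. Therefore

$$
|e|,\ |e'|,\ |e''|,\ |e'''|\le\eta:=C_1\delta,\qquad e'(0)=0 .
$$

By uniqueness $q(-z,t)=\overline{q(z,t)}$, so $e$ is odd and it suffices to count positive zeros.

We compare $\Phi$ with $\Phi_\pm=(1\mp4\eta)x/\kappa-\sin x$. All three functions are positive where $x>0$ and $\sin x\le-1/\sqrt2$. Their positive zeros thus lie in the intervals

$$
J_0=(0,5\pi/4),\qquad J_\ell=2\pi\ell+(-\pi/4,5\pi/4),\quad\ell\ge1 .
$$

An interval $J_\ell$ not contained in the window lies in $x>2\kappa$ and contributes no zeros.

Consider $J_0$. On $(0,3\pi/4]$ we have $|e''|\le\eta x$ and $\sin x\ge x/4$, so $\Phi''>0$. On $[3\pi/4,5\pi/4]$ we have $\Phi'>0$. Also $\Phi(0)=0$ and $\Phi'(0)=1/\kappa-1$. Hence $\Phi$ has exactly one zero in $J_0$ if $\kappa>1$, and none otherwise. The same rule holds for $\Phi_\pm$, with $\kappa/(1\mp4\eta)$ in place of $\kappa$.

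Consider $J_\ell$ with $\ell\ge1$. If $\kappa\le4$, all three functions are positive there. If $\kappa>4$, each is decreasing on the first third of $J_\ell$, strictly convex on the middle third, and increasing on the last third. Each is positive at both ends. It therefore has two, one or no zeros according as its minimum is negative, zero or positive. There are two cases.

- If the midpoint of $J_\ell$ is at most $\kappa/2$, all three functions are negative at that point, and each has two zeros.
- Otherwise $x\ge\kappa/4$ throughout $J_\ell$, and hence $\Phi_+\le\Phi\le\Phi_-$ there.

In every interval, the number of zeros of $\Phi$ lies between those of $\Phi_-$ and $\Phi_+$. Summing proves (11), and the analysis of $J_0$ gives the exact threshold.

It remains to count the teeth. For $d\le1$ there are $O(1)$ of them, so let $d>1$. At a zero of $\Phi$, the sign of $I''$ is that of $-a\Phi'$. It is negative whenever $|\cos x|>1/d+\eta$. Any other zero satisfies

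$$
1-(1/d+\eta)^2-\eta\le|x|/\kappa\le1+\eta .
$$

Each $J_\ell$ contains at most two zeros, so there are $O(1+d\delta)$ such exceptions. Since $n_0(\kappa)=2\kappa/\pi+O(1)$, statement (B) follows.

The first three thresholds thus move from $d=1$, $7.79$, $14.10$ to $d\simeq0.036$, $0.278$, $0.504$. For example, take $d=0.6$ and $k$ large. The GVD is anomalous everywhere, and the integrable solution has a single peak. The fiber (9) has eleven chirp-free points, which by (A) are six teeth separated by five minima.

## V. Beyond weak maps

We now drop the assumption that $\mu$ is small, and first show that the comb persists for every map strength.

**(C)** *There is an absolute constant $c>0$ such that, for all $d,k>0$, the solution of (1), (9) has at least $c\min(d,k)-2$ teeth.*

We may assume $d\ge3$. Taking $\tilde q=T_ZP$ in (6) gives $\|q-T_ZP\|_4\le C|z|$ on an interval around $0$ that does not depend on $d$ or $k$.

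Let $\sigma=c_1\min(1,\mu)$, and consider points with $|z|\le c_2\sigma$ and $|Z|\le\sigma$. At such points

$$
\|q-P\|_4\le C\sigma,\qquad G=-1792Z+O(Z^2+|z|).
$$

We fix $c_1,c_2\le1/4$ so small that $|q|$ is maximal at $t=0$, that $U>V>0$, and that $G$ has the sign of $-Z$ when $|Z|=\sigma$. These points also satisfy $|\sin kz|\le1/2$, and hence $|Z'|\ge1$.

Call $|kz-j\pi|\le\pi/2$ the $j$th cell. In each cell contained in $|z|\le c_2\sigma$, the function $Z$ crosses $[-\sigma,\sigma]$. So $G$ has a zero with $|Z|<\sigma$, and at this zero $I''=-Z'(Z'U-V)<0$. There are at least $2c_2\sigma k/\pi-2$ such cells, and $\sigma k=c_1\min(d,k)$. This proves (C).

For strong maps the field can be found explicitly. Let

$$
g_\zeta(t)=T_\zeta(P+1)=\int h(\omega)e^{i\omega t-i\zeta\omega^2/2}d\omega,\qquad h(\omega)=e^{-|\omega|/2},
$$

and define the envelope

$$
H(\theta)=\sup_{\zeta,t}\big|e^{i\theta}g_\zeta(t)-1\big|^2 .
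$$

We have $|g_\zeta|\le g_0(0)=4$. The standard dispersive estimate gives $|g_\zeta|\le(2\pi/|\zeta|)^{1/2}$.

**(D)** *As $\mu\to\infty$, uniformly in $k\ge1$, $|z|\le L$ and $t\in\mathbb R$,*

$$
q(z,t)=-e^{iz}+e^{2iz}g_{Z(z)}(t)+O(\mu^{-1/2}\ln\mu).\tag{12}
$$

*In each cell contained in $[-L,L]$, the maximum of $|q|^2$ is attained at a tooth and equals $H(j\pi/k)+O(\mu^{-1/3})$. The envelope satisfies*

$$
17-8\cos\theta\le H(\theta)\le25,\tag{13}
$$

*with $H(\theta)=25$ exactly when $\theta\equiv\pi\pmod{2\pi}$.*

The form of (12) rests on two familiar facts. A strongly dispersed pulse propagates almost linearly [14], and cross-phase modulation is twice as strong as self-phase modulation [15].

To prove it, take $\tilde q=-e^{iz}+e^{2iz}g_Z$ and put $u=e^{iz}g_Z$. Then $\tilde q(0)=P$ and $\|\tilde q\|_0=5$, and direct substitution gives

$$
\rho=-i\,\overline{g_Z}+ie^{iz}\left(u^2+2|u|^2-|u|^2u\right).\tag{14}
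$$

We use van der Corput's lemma [16] in the following form. If $\psi$ is real and either $|\psi''|\ge\Lambda^2$, or $\psi'$ is monotone with $|\psi'|\ge\Lambda$, then

$$
\Big|\int fe^{i\psi}\Big|\le C\Lambda^{-1}\left(\sup|f|+\operatorname{Var}f\right).
$$

The transforms of $g_\zeta^2$ and $|g_\zeta|^2$ at frequency $\omega$ are integrals over $\nu$ with amplitude $h(\nu)h(\omega-\nu)$. This amplitude has maximum $h(\omega)$, variation $2h(\omega)$ and integral $(2+|\omega|)h(\omega)$.

- For $g_\zeta^2$ the phase has second derivative $-2\zeta$, which gives the bound $C|\zeta|^{-1/2}h(\omega)$.
- For $|g_\zeta|^2$ the phase is linear with slope $-\zeta\omega$. The geometric mean of the resulting bound and the trivial one is $C(2+|\omega|)^{1/2}|\zeta\omega|^{-1/2}h(\omega)$.

Both bounds are integrable in $\omega$. Since also $\||u|^2u\|_0\le4\||u|^2\|_0$, the nonlinear terms in (14) have norm at most $C|Z|^{-1/2}$.

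The first term of (14) contributes at most

$$
\int h(\omega)\Big|\int_0^ze^{i\omega^2Z(y)}dy\Big|\,d\omega
$$

to the Duhamel integral defining $\varepsilon$.

For large $\mu$, split the interval between $0$ and $z$ into $O(k)$ pieces, each of length at most $\pi/k$ and of one of two kinds.

- On the first kind, $|\sin ky|\le3/4$, $Z'$ is monotone, and $|Z'|\ge\mu k/4$.
- On the second kind, $|\sin ky|\ge3/4$, $|Z|\ge\mu/2$, and $|Z''|\ge3\mu k^2/4$.

On every piece,

$$
\int|Z|^{-1/2}dy\le\frac C{k\sqrt\mu},\qquad
\Big|\int e^{i\omega^2Z}dy\Big|\le\frac Ck\min\Big(1,\frac1{|\omega|\sqrt\mu}\Big).
$$

For the first inequality on pieces of the first kind, use $Z$ as integration variable and note that $|Z|\le2\mu$. The second inequality combines van der Corput's lemma with the trivial bound. Summing over the pieces and integrating in $\omega$ gives $\varepsilon=O(\mu^{-1/2}\ln\mu)$. Now (6) with $m=0$ proves (12).

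The bounds (13) follow from $g_0(0)=4$ and $|g_\zeta|\le4$. Furthermore, $|g_\zeta(t)|=4$ only at $\zeta=t=0$, and $g_\zeta(t)\to0$ as $(\zeta,t)\to\infty$. This identifies the case $H=25$.

Finally, consider the $j$th cell. Where $|Z|\ge\mu^{2/3}$, Eq. (12) gives $|q|=1+O(\mu^{-1/3})$. On the remaining part, $z=j\pi/k+O(\mu^{-1/3})$, $Z'\ne0$, and $Z$ takes every value in $[-\mu^{2/3},\mu^{2/3}]$.

Since $H\ge9$ and $|q|\to1$ as $|t|\to\infty$, the maximum over the cell is attained inside this remaining part. By (12) it equals $H(j\pi/k)+O(\mu^{-1/3})$. At the maximum both derivatives of $|q|^2$ vanish, so (2) gives $\phi_{tt}=0$. This completes the proof of (D).

The strong comb has full contrast, since the field returns to the background between successive teeth. At $z=0$ the pulse and the CW have opposite signs and give the amplitude $4-1$. Near $z=\pi$ they are in phase and give $4+1$. The cell containing $z=\pi$ therefore has a tooth of height at least $17+8\cos(\pi/2k)-o(1)$. This tooth tends to 25 for integer $k$, and as $k\to\infty$. For the modulation frequency $k=4\pi$ used in [4], it exceeds 24.9 once $d$ is large enough.

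## VI. Conclusion

We have proved that the Peregrine comb exists in the nonintegrable NLSE and have determined its laws. The integrable condition $Z=0$ and the equality of the heights are, to leading order in $1/k$, special cases of the condition $28Z=27Y$ and the area formula (7). With a constant Kerr coefficient and a short, weak map, the threshold falls from $d=1$ to $d=1/28$. The number of teeth rises from about $2d/\pi$ to about $56d/\pi$. With a strong map, the peak intensity reaches 25 times the background.

These results hold on finite propagation intervals, and we have not optimized the constants. For fixed $d$ and large $k$ the teeth are shallow, with height differences of order $k^{-2}$, as in the integrable comb at the same parameters. The fiber simulated in [4] has $d=6.6$ and $k=4\pi$, so $\mu\simeq0.53$. We do not claim that it lies in either asymptotic regime, and the three peaks seen there do not conflict with (B). At such intermediate strengths we have only (C) and (10), and the exact count remains open.

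## References

[1] D. R. Solli, C. Ropers, P. Koonath, and B. Jalali, Nature **450**, 1054 (2007).

[2] D. H. Peregrine, J. Austral. Math. Soc. Ser. B **25**, 16 (1983).

[3] B. Kibler *et al.*, Nat. Phys. **6**, 790 (2010).

[4] C. G. L. Tiofack, S. Coulibaly, M. Taki, S. De Bièvre, and G. Dujardin, Phys. Rev. A **92**, 043837 (2015); arXiv:1509.06976.

[5] L. Wang *et al.*, *Breather transition dynamics, Peregrine combs/walls and modulation instability in a variable-coefficient nonlinear Schrödinger equation with higher-order effects*, arXiv:1603.01456.

[6] *Modulation instability and controllable rogue waves with multiple compression points for periodically modulated coupled Hirota equations*, arXiv:1512.07938.

[7] J. Cuevas-Maraver, B. A. Malomed, P. G. Kevrekidis, and D. J. Frantzeskakis, Phys. Lett. A **382**, 968 (2018).

[8] D. K. Mahato, A. Govindarajan, M. Lakshmanan, and A. K. Sarma, arXiv:2012.14734.

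[9] V. Zharnitsky, E. Grenier, C. K. R. T. Jones, and S. K. Turitsyn, Physica D **152–153**, 794 (2001).

[10] P. Antonelli, J.-C. Saut, and C. Sparber, arXiv:1204.4468.

[11] L. Campos, J. Murphy, and T. Van Hoose, arXiv:2205.11009.

[12] S. K. Turitsyn, B. G. Bale, and M. P. Fedoruk, Phys. Rep. **521**, 135 (2012).

[13] A. Hasegawa and Y. Kodama, Opt. Lett. **15**, 1443 (1990).

[14] M. J. Ablowitz, T. Hirooka, and G. Biondini, Opt. Lett. **26**, 459 (2001).

[15] G. P. Agrawal, *Nonlinear Fiber Optics* (Academic Press, San Diego, 1995).

[16] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII, §1.2.
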